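\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Para-Krawtchouk chains and the length of permutation-invariant quantum codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Permutation-invariant quantum codes are obtained from networks of para-Krawtchouk chains with a prescribed spectrum. To leading order they encode $K$ states with distance $d$ in $(K+1)d^2/2$ qubits, instead of the known $(K-1)d^2$. The latter length is shown not to be asymptotically optimal for any $K\ge2$. A lower bound $0.272\,Kd^2$ is also proved for large $d$.
\end{abstract}

\section{Introduction}

Methods devised to transport quantum information can also serve to protect it. This paper gives an example. Vinet and Zhedanov \cite{VZ} found the para-Krawtchouk polynomials by prescribing the spectrum of a mirror-symmetric spin chain and recovering the couplings from it. We apply their idea to a network of several identical chains. The outcome is a family of quantum codes that are shorter than the known ones, by a factor approaching two.

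A permutation-invariant code is a subspace of the symmetric states of $n$ qubits \cite{Ruskai}, \cite{PR}. Such codes correct the loss of qubits at unknown positions, and they can also be realized in one large spin or in two bosonic modes \cite{AAlB}. Let $n(K,d)$ be the least length $n$ of a permutation-invariant code of dimension $K\ge2$ and distance at least $d$. Ouyang \cite{O14}, \cite{O17} showed that
\begin{equation}
n(K,d)\le (K-1)d^2. \label{known}
\end{equation}
The general method based on Tverberg partitions \cite{KLV}, \cite{AAlB} gives the same leading term. So does the refinement $n(2,d)\le d^2-d+1$, for odd $d$, of Aydin, Alekseyev and Barg \cite{AAB}. To our knowledge no smaller leading term has been obtained for any $K$.

Bond et al.\ \cite{Bond} list the optimality of these constructions as an open problem. On numerical evidence they conjecture that $n(2,d)=(3d^2+1)/4$ for odd $d$. In the other direction, linear programs for these codes were developed in \cite{Bum}, \cite{Okada}, \cite{KT}, \cite{Tei}, \cite{MSJ}. Zhang and Chen \cite{ZC} have recently proved a quadratic lower bound, which for $K=2$ reads $n>d(d+1)/2$.

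We shall establish the following three results.

(i) For large $d$ and $2\le K\le d/\log^3d$,
\begin{equation}
n(K,d)\le \frac{K+1}{2}\,d^2+O(K^2d\log^2 d). \label{main1}
\end{equation}

(ii) Let $j=3.8317\dots$ be the first positive zero of the Bessel function $J_1$. As $d\to\infty$, uniformly in $K\ge2$,
\begin{equation}
n(K,d)\ge (c_0-o(1))\,Kd^2,\qquad c_0=4/j^2=0.2724\dots \label{main2}
\end{equation}

(iii) There is an $\varepsilon>0$ such that, for large $d$,
\begin{equation}
n(2,d)\le d\,\lceil 25d/26\rceil,\qquad n(3,d)\le(2-\varepsilon)d^2. \label{main3}
\end{equation}

Since $(K+1)/2<K-1$ for $K\ge4$, results (i) and (iii) answer the optimality question: the leading term in \eqref{known} is not optimal for any $K$. Result (ii) raises the constant of \cite{ZC} for $K=2$ from $1/2$ to $0.5448\dots$. With \eqref{known} and the trivial bound $n+1\ge K$, it also shows that $n(K,d)$ is of order $Kd^2$ for all $K,d\ge2$. The conjectured constant $3/4$ for $K=2$ is not decided here.

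We proceed as follows. Section 2 recalls the error correction conditions and turns them into an inverse spectral problem. In Section 3 this problem is solved for $K$ identical chains joined to a hub. In Section 4 the chains are taken to be of para-Krawtchouk type, and a Christoffel transform yields (i). Section 5 derives (ii) from properties of the Racah polynomials. Section 6 deals with $K=2,3$ and proves (iii).

\section{Orthogonal polynomials and permutation-invariant codes}

The symmetric subspace $V$ of $n$ qubits carries the representation of $su(2)$ of spin $n/2$. In the basis of Dicke states $|x\rangle$, $x=0,\dots,n$, put
\[
X|x\rangle=x|x\rangle,\qquad S_+|x\rangle=\sqrt{(x+1)(n-x)}\,|x+1\rangle .
\]
A code in $V$ with projector $\Pi$ has distance at least $d$ if $\Pi T\Pi$ is a multiple of $\Pi$ for every operator $T$ acting on fewer than $d$ qubits.

The operators on $V$ decompose as $W_0\oplus\dots\oplus W_n$, where $W_\ell$ is irreducible of dimension $2\ell+1$. It is known that the above operators $T$, compressed to $V$, span $W_0\oplus\dots\oplus W_{d-1}$ (see \cite{KT}). This is the span of
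\begin{equation}
S_+^q\,p(X),\qquad q+\deg p<d, \label{errors}
\end{equation}
and their adjoints, where $p$ is a polynomial.

Call a set of integers $x_1<\dots<x_N$ \emph{separated} if its gaps are at least $d$. Take $n=x_N-x_1$ and $\psi_\mu=\sum_s c_{\mu s}|x_s-x_1\rangle$, $\mu=1,\dots,K$. The operators \eqref{errors} with $q>0$ have no matrix elements between these vectors. The $\psi_\mu$ therefore span a code of dimension $K$ and distance at least $d$ as soon as
\begin{equation}
\sum_s \bar c_{\mu s}\,c_{\nu s}\,p(x_s)=\delta_{\mu\nu}\,\mathcal L(p),\qquad \deg p<d, \label{mom}
\end{equation}
for some functional $\mathcal L$ with $\mathcal L(1)>0$.

Suppose that the $x_s$ are the eigenvalues of a symmetric matrix $H$, and that the $c_{\mu s}$ are the components of vectors $e_\mu$ in its eigenbasis. The left side of \eqref{mom} is then $\langle e_\mu,p(H)e_\nu\rangle$. We are thus looking for a matrix with a separated integer spectrum, and with $K$ distant sites that have identical surroundings.

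For $K=2$, the mirror-symmetric Jacobi matrix with $d+1$ prescribed eigenvalues \cite{VZ} is a solution, the $e_\mu$ being the two ends of the chain. The uniform spectrum $0,d,\dots,d^2$ gives the Krawtchouk chain and the code of \cite{O14}.

There is a limit to what separated sets can achieve. Let \eqref{mom} hold, and let $p\neq0$ have degree less than $\lceil d/2\rceil$. If $\mathcal L(|p|^2)=0$, all $c_{\mu s}$ vanish outside the zeros of $p$. A polynomial of degree less than $d$ can then isolate any one of these zeros, and \eqref{mom} would make a matrix of rank one a multiple of the identity. This is impossible for $K\ge2$. The vectors $(x_s^kc_{\mu s})_s$ with $k<\lceil d/2\rceil$ are hence independent, so that
\begin{equation}
N\ge Kd/2,\qquad n\ge Kd^2/2-d. \label{sep}
\end{equation}
We shall reach this bound asymptotically, up to a factor $(K+1)/K$.

One quadrature formula will be needed. Let $F$ be a monic polynomial of degree $N$ with all its zeros in the open lower half-plane. On the real line $F=|F|e^{-i\theta}$, where the phase $\theta$ increases from $-N\pi$ to $0$. For $t\notin\pi\mathbb Z$, let $Z_t(F)$ be the set of the $N$ points where $\theta\equiv t \pmod \pi$. Every polynomial $D$ of degree less than $N$ satisfies \cite[Theorem 22]{dB}
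\begin{equation}
\int_{\mathbb R}\Big|\frac{D}{F}\Big|^2dx=\pi\sum_{\xi\in Z_t(F)}\frac1{\theta'(\xi)}\Big|\frac{D(\xi)}{F(\xi)}\Big|^2. \label{quad}
\end{equation}
Keeping a single term, and using continuity where $\theta\in\pi\mathbb Z$, we get for all real $x$
\begin{equation}
\Big|\frac{D(x)}{F(x)}\Big|^2\le\frac{\theta'(x)}{\pi}\int_{\mathbb R}\Big|\frac DF\Big|^2 . \label{point}
\end{equation}

\section{Identical chains with a prescribed spectrum}

Let $E$ be a monic polynomial of degree $m$ with all its zeros in the open lower half-plane. Denote its phase by $\theta$, and put
\[
\tau=\max_{\mathbb R}\theta',\qquad L=K+1,\qquad N=Lm .
\]
By the Hermite--Biehler theorem,
\begin{equation}
E=P_m+i\beta P_{m-1},\qquad \beta>0, \label{HB}
\end{equation}
where $P_m$ and $P_{m-1}$ are monic and real, with strictly interlacing zeros. The Euclidean algorithm then provides, as in \cite{VZ}, a Jacobi matrix $J$ of size $m$ such that $P_{m-1}$ and $P_m$ are the last two leading principal minors of $x-J$.

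Take $K$ copies of the chain $J$ and $m$ further sites, which form the hub. Let $C$ be a real symmetric matrix of size $m+K$ acting on the hub and on the last sites of the $K$ chains, and set
\[
H=(0_m\oplus J\oplus\dots\oplus J)+C .
\]
This matrix has size $N$. Let $e_\mu$ be the first site of the $\mu$-th chain, and $e$ the first site of $J$. For $k\le m-1$ the vector $H^ke_\mu$ lies in the $\mu$-th chain and does not depend on $C$. Hence
\begin{equation}
\langle e_\mu,p(H)e_\nu\rangle=\delta_{\mu\nu}\langle e,p(J)e\rangle,\qquad \deg p\le 2m-2. \label{ends}
\end{equation}
Eliminating the first $m-1$ sites of each chain by a Schur complement, we find
\begin{equation}
\det(x-H)=P_{m-1}^K\;g\Big(x,\frac{P_m}{P_{m-1}}\Big),\qquad
g(x,y)=\det\big(xI_m\oplus yI_K-C\big). \label{char}
\end{equation}

The hub thus moves the spectrum without affecting \eqref{ends}. We claim that \emph{a monic real polynomial $P$ of degree $N$ equals $\det(x-H)$ for some $C$ whenever}
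\begin{equation}
\frac{L\tau}{\pi}\int_{\mathbb R}\Big|\frac{D}{E^L}\Big|^2dx<1,\qquad D=P-\re E^L. \label{crit}
\end{equation}
Here and below, the real part of a polynomial is taken coefficientwise. We first construct $g$ from $P$, and then $C$ from $g$.

Consider the real polynomials $\delta(x,y)$ of degree less than $m$ in $x$ and at most $K$ in $y$. The map $\delta\mapsto P_{m-1}^K\,\delta(x,P_m/P_{m-1})$ sends them to polynomials of degree less than $N$. It is injective. Indeed, if the image is zero, then for each real $y$ the polynomial $\delta(\cdot,y)$ vanishes at the $m$ roots of $P_m-yP_{m-1}$. Both spaces have dimension $N$, so there is a unique $\delta$ with image $D$. By \eqref{HB}, the polynomial
\begin{equation}
g(x,y)=\re\big[E(x)(y+i\beta)^K\big]+\delta(x,y) \label{g}
\end{equation}
satisfies $P_{m-1}^K\,g(x,P_m/P_{m-1})=P$.

Let us estimate $\delta$. Fix a real $y$. At a root $\xi$ of $P_m-yP_{m-1}$ we have $E(\xi)=(y+i\beta)P_{m-1}(\xi)$. These roots therefore form a set $Z_t(E)$, and on this set
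\[
\frac{|\delta(\xi,y)|}{|E(\xi)|\,|y+i\beta|^K}=\frac{|D(\xi)|}{|E(\xi)|^L}.
\]
Note also that $E^L$ has phase $L\theta$, so that $Z_t(E)\subset Z_{Lt}(E^L)$. Apply \eqref{point} and \eqref{quad} with $F=E$ to $\delta(\cdot,y)$, and then \eqref{quad} with $F=E^L$ to $D$. For all real $x$ this gives
\[
\frac{|\delta(x,y)|^2}{|E(x)|^2|y+i\beta|^{2K}}
\le\tau\sum_{\xi\in Z_t(E)}\frac1{\theta'(\xi)}\Big|\frac{D(\xi)}{E(\xi)^L}\Big|^2
\le\frac{L\tau}{\pi}\int_{\mathbb R}\Big|\frac D{E^L}\Big|^2 .
\]
The finitely many $y$ for which $Lt\in\pi\mathbb Z$ are covered by continuity. Condition \eqref{crit} now implies
\begin{equation}
|\delta(x,y)|<|E(x)(y+i\beta)^K|,\qquad x,y\in\mathbb R. \label{small}
\end{equation}

Put $M=m+K$ and fix real $x,y$. The polynomial $F(t)=E(x+t)(y+t+i\beta)^K$ is monic of degree $M$ and has its zeros in the lower half-plane. It is real at $M-1$ points of the axis. Its signs at these points alternate, and the alternation is continued by the signs of $t^M$ at $\pm\infty$. By \eqref{small}, the monic polynomial $g(x+t,y+t)$ has the same signs. All its $M$ zeros are therefore real.

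We can now invoke the theorem of Helton and Vinnikov \cite{HV}, in the form of the Lax conjecture \cite{LPR}. Let a real polynomial $g(x,y)$ have total degree $M$, and suppose that for all real $x,y$ the polynomial $t\mapsto g(x+t,y+t)$ is monic of degree $M$ with only real zeros. The theorem states that
\[
g(x,y)=\det(xA+yB-C)
\]
for some real symmetric $M\times M$ matrices with $A+B=I$.

In our case the terms of degree $M$ give $\det(xA+yB)=x^my^K$. In an orthonormal eigenbasis of $A$, this forces $xA+yB=xI_m\oplus yI_K$. Thus $g$ has the form required in \eqref{char}, and the claim is proved.

\section{Complex bi-lattice and shorter codes}

It remains to choose $E$ so that the zeros of $\re E^L$ are nearly equidistant. Let $d$ be large and $K\le d/\log^3d$. Put
\[
h=\log d,\qquad m=\lceil d/2\rceil+\lceil Lh^2\rceil\le d,\qquad \sigma=L(d+1)\coth\pi h,
\]
and
\begin{equation}
E(x)=\prod_{s=0}^{m-1}\big(x-\sigma(s-ih)\big). \label{E}
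\end{equation}

The zeros of $P_m\pm i\beta P_{m-1}$ form a bi-lattice whose two sublattices differ by an imaginary shift. Up to an affine change of variable, the $P_l$ are thus the para-Krawtchouk polynomials of \cite{VZ} for $2m$ sites, continued to $\gamma=4ih$. The matrix $J$ is the first half of that chain. It has the constant diagonal $\sigma(m-1)/2$ and the squared couplings
\[
U_l=\frac{\sigma^2\,l(2m-l)\big((m-l)^2+4h^2\big)}{4\big(4(m-l)^2-1\big)},\qquad l=1,\dots,m-1.
\]
Only the middle coupling becomes imaginary in this continuation, and the hub takes its place.

From \eqref{E} we have
\[
\theta'(\sigma u)\le\frac1\sigma\sum_{s\in\mathbb Z}\frac{h}{(u-s)^2+h^2}
=\frac\pi\sigma\,\frac{\sinh2\pi h}{\cosh2\pi h-\cos2\pi u}\le\frac\pi\sigma\coth\pi h ,
\]
so that $L\tau\le\pi/(d+1)$. The zeros $\xi_1<\dots<\xi_N$ of $\re E^L=|E|^L\cos L\theta$ form the set $Z_{\pi/2}(E^L)$, and their gaps are at least $d+1$. Let $x_s$ be an integer nearest to $\xi_s$. The $x_s$ are separated, and we prescribe them as the spectrum: $P(x)=\prod_s(x-x_s)$.

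To check \eqref{crit}, note that the derivative of $\re E^L$ at $\xi_s$ has modulus $L\theta'(\xi_s)|E(\xi_s)|^L$. Since $D(\xi_s)=P(\xi_s)$,
\[
\frac{|D(\xi_s)|}{|E(\xi_s)|^L}=L\theta'(\xi_s)\,|\xi_s-x_s|\prod_{r\ne s}\Big|\frac{\xi_s-x_r}{\xi_s-\xi_r}\Big| .
\]
The factor with index $r$ is at most $1+1/(2d|r-s|)$, so the product is at most $e^{(1+\log N)/d}\le2$. The right side is therefore at most $L\theta'(\xi_s)$. Formula \eqref{quad} yields
\[
\frac{L\tau}\pi\int_{\mathbb R}\Big|\frac D{E^L}\Big|^2\le L\tau\sum_s L\theta'(\xi_s)\le\frac{\pi^2N}{(d+1)^2}<1 .
\]
Hence there is a matrix $H$ with eigenvalues $x_s$. By \eqref{ends}, relation \eqref{mom} holds for all $\deg p\le2m-2$, with $\mathcal L(p)=\langle e,p(J)e\rangle$.

A few of the $x_s$ lie far from the others and would make the code long. We remove them by a Christoffel transform, which is the spectral surgery of \cite{VZ}, \cite{VZ2}. On each of the half-lines $x<0$ and $x>\sigma(m-1)$, the phase $\theta$ increases by
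\[
\frac\pi2+\sum_{s=1}^{m-1}\arctan\frac hs\le\frac\pi2+h(1+h).
\]
The number of $x_s$ outside the interval $[-\frac12,\sigma(m-1)+\frac12]$ is thus at most
\[
1+L+\frac{2L}{\pi}h(1+h)\le Lh^2 .
\]
Let $\Omega(x)=\pm\prod(x-x_s)$ be the product over these points, with the sign that makes it positive on the interval. Then $\deg\Omega\le m-1$ and $\deg\Omega+d-1\le2m-2$.

Replace $c_{\mu s}$ by $\sqrt{\Omega(x_s)}\,c_{\mu s}$. The new coefficients vanish outside the interval, and they satisfy \eqref{mom} with the functional $p\mapsto\mathcal L(\Omega p)$. They do not all vanish, because $\mathcal L(\Omega^2)=\|\Omega(J)e\|^2>0$. We conclude that
\[
n(K,d)\le\sigma(m-1)+1=\frac{K+1}2\,d^2+O(K^2d\log^2d),
\]
which is \eqref{main1}.

\section{Relation with the Racah polynomials. Lower bound}

We now consider arbitrary permutation-invariant codes, degenerate or not. We use the linear programming method of \cite{AL}, in the $su(2)$ setting of \cite{Bum}, \cite{Okada}, \cite{KT}. Our test function is a discrete version of the one that gives Levenshtein's packing bound \cite{CE}. Burchards \cite{Bur} has used the continuous version for oscillator codes.

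Let $T_{\ell a}$ be a basis of $W_\ell$, orthonormal for the trace form. The maps
\[
\Phi_\ell(Y)=\frac{n+1}{2\ell+1}\sum_aT_{\ell a}YT_{\ell a}^\dagger
\]
are unital and completely positive. They act on $W_k$ as multiplication by the Racah polynomials \cite{Tei}
\begin{equation}
R_\ell(k)={}_4F_3\left({-\ell,\ell+1,-k,k+1\atop 1,-n,n+2};1\right)
=\sum_{r=0}^{\min(k,\ell)}\frac{(-1)^r}{r!^2}\prod_{i<r}\frac{(\lambda_\ell-\lambda_i)(\lambda_k-\lambda_i)}{(n+1)^2-(i+1)^2}, \label{Racah}
\end{equation}
where $\lambda_k=k(k+1)$. In particular $|R_\ell(k)|\le1$. The transform
\[
\hat u(k)=\frac1{n+1}\sum_{\ell=0}^n(2\ell+1)\,u(\ell)R_\ell(k)
\]
has the following properties.

(a) It is an involution, and an isometry for the weight $2\ell+1$. This is the orthogonality relation \cite{KLS}.

(b) It turns the operator
\[
\mathcal Du(\ell)=\frac{b_{\ell+1}\big(u(\ell)-u(\ell+1)\big)+b_\ell\big(u(\ell)-u(\ell-1)\big)}{2\ell+1},\qquad
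b_\ell=\frac{\ell\big((n+1)^2-\ell^2\big)}2,
\]
into multiplication by $\lambda_k$. This is the recurrence relation $\mathcal DR_\ell(k)=\lambda_kR_\ell(k)$ \cite{KLS}.

(c) If $u,v\ge0$, then $\hat u\hat v$ has a nonnegative transform. Indeed, $\Phi_\ell\Phi_{\ell'}$ is covariant and completely positive. By Schur's lemma, applied to its Choi matrix, it is a nonnegative combination of the $\Phi_k$.

To a code we attach the nonnegative numbers
\[
A_\ell=\sum_a|\tr\Pi T_{\ell a}|^2,\qquad B_\ell=\sum_a\tr\big(\Pi T_{\ell a}\Pi T_{\ell a}^\dagger\big).
\]
We have $A_0>0$, and $A_\ell=KB_\ell$ for $\ell<d$. Expanding $\tr(\Pi\,\Phi_\ell(\Pi))$ over the $W_k$ shows that $\sum F(\ell)B_\ell=\sum\hat F(k)A_k$ for every function $F$. Suppose that $\hat F\ge0$, and that $F(k)\le0$ for $k\ge d$. Then $\sum_{k<d}(K\hat F(k)-F(k))A_k\le0$, whence
\begin{equation}
K\hat F(k)\le F(k)\quad\text{for some }k<d. \label{LP}
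\end{equation}

Put $\kappa=n/d^2$, and assume first that $\kappa\ge0.54$. All error terms below refer to $d\to\infty$ and are uniform in $\kappa$. For $k\le d$ and $\ell\le5n/(2d)$, the factors of the product in \eqref{Racah} are uniformly bounded, and for fixed $i$ they equal $(\ell k/n)^2+o(1)$. By dominated convergence,
\[
R_\ell(k)=J_0(2\ell k/n)+o(1)
\]
uniformly in this range. Let $\ell=M$ minimize $R_\ell(d)$ in the range, and put $\rho=-R_M(d)$. Since $j$ is the only minimum point of $J_0$ on $[0,5]$, we have $2Md/n\to j$ and $\rho\to-J_0(j)>0$.

Define $u(\ell)=R_\ell(d)+\rho$ for $\ell\le M$, and $u(\ell)=0$ for $\ell>M$. Then $u\ge0$ and $u(M)=0$. The function $v=u-\mathcal Du/\lambda_d$ equals $\rho$ for $\ell<M$, is nonnegative at $M$, and vanishes beyond. With $y_k=\lambda_k/\lambda_d$, we take
\[
F(k)=\frac{\hat u(k)\hat v(k)}{\hat u(0)^2}=(1-y_k)\frac{\hat u(k)^2}{\hat u(0)^2}.
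\]
By (c), this function satisfies the assumptions of \eqref{LP}. From $|R_\ell(k)|\le1$ and from (a) we also obtain
\begin{equation}
F(k)\le1-y_k\quad(k<d),\qquad \hat F(0)=\rho/\hat u(0). \label{F}
\end{equation}

For $k=\xi d\le d$, the sum defining $\hat u(k)$ is a Riemann sum. Lommel's integral gives
\[
\frac{2\hat u(k)}{\kappa}+o(1)=\int_0^j\big(J_0(r)-J_0(j)\big)J_0(\xi r)\,r\,dr=-J_0(j)\,\frac{jJ_1(j\xi)}{\xi(1-\xi^2)} .
\]
Letting $\xi\to0$ on the right, we find
\begin{equation}
\hat F(0)=(c_0+o(1))/\kappa. \label{F0}
\end{equation}
Recall that $2J_1(z)/z=\prod_i(1-z^2/j_i^2)$, where $j_1=j$ and $\sum j_i^{-2}=1/8$. Writing $y=\xi^2$, we see that up to $o(1)$ the value $F(k)$ equals
\[
(1-y)\prod_{i\ge2}(1-j^2y/j_i^2)^2\le(1-y)e^{-(j^2/4-2)y}\le(1-y)e^{-5y/3}.
\]

We can now bound $\hat F(k)$ for $k<d$. When $k,\ell<d$, the terms of \eqref{Racah} alternate in sign, and they decrease from $r=1$ on because $4\kappa^2>1$. Hence $1-R_\ell(k)\le\lambda_\ell\lambda_k/n^2$. When $\ell\ge d$, we have $F(\ell)(1-R_\ell(k))\le0$. It follows that
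\[
\hat F(0)-\hat F(k)\le\frac{\lambda_k}{n^3}\sum_{\ell<d}(2\ell+1)\lambda_\ell F(\ell)
\le\frac{y_k}{\kappa^3}\Big(\int_0^1y(1-y)e^{-5y/3}dy+o(1)\Big).
\]
The integral equals $9(11e^{-5/3}-1)/125<0.078$, whereas $c_0\kappa^2>0.079$. In view of \eqref{F0}, we get $\hat F(k)\ge(1-y_k)\hat F(0)$ for large $d$. Relations \eqref{LP} and \eqref{F} then give $K\hat F(0)\le1$, that is,
\begin{equation}
\kappa\ge(c_0-o(1))K. \label{kap}
\end{equation}

Finally, $\kappa<0.54$ cannot occur for large $d$. Such a code would also have distance at least $d'=\lfloor\sqrt{n/0.54}\rfloor$, and $d'\to\infty$ because $n\ge d$. Applying \eqref{kap} to $d'$ would give $0.54\ge2c_0$, which is false. This proves \eqref{main2}.

\section{The case of two or three logical states}

For $K=2,3$, the bound \eqref{main1} does not improve on \eqref{known}. Here we keep the weights of Ouyang's code \cite{O17}, which for $K=2$ are those of the Krawtchouk chain. We bring the sublattices closer than $d$, and cancel the resulting matrix elements by a choice of phases.

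Fix $\frac12<\alpha<1$, and put $a=\lceil\alpha d\rceil$, $M=(K-1)d$ and $n=aM$. Define
\[
\sum_{s=0}^Mw_sz^s=(1+z+\dots+z^{K-1})^d,\qquad
\psi_\mu=\sum_{s\equiv\mu\ (\mathrm{mod}\ K)}\sqrt{w_s}\,e^{i\phi_s}|as\rangle .
\]
The generating function has a zero of order $d$ at each $K$-th root of unity other than $1$. The conditions with $q=0$ in \eqref{errors} therefore hold. Since $2a>d$, the only other value to be examined is $q=a$. It requires, for each $\mu$, that
\begin{equation}
\sum_{s\equiv\mu,\ 0\le s<M}z_s\,r_s\,p(s)=0,\qquad\deg p<d-a, \label{cancel}
\end{equation}
where
\[
z_s=e^{i(\phi_s-\phi_{s+1})},\qquad
r_s=\frac{\sqrt d}{K^d(n/2)^a}\big[w_sw_{s+1}(as+1)_a(n-as-a+1)_a\big]^{1/2}.
\]
Here $(x)_a$ is the Pochhammer symbol, and the prefactor is a convenient normalization. The $z_s$ are arbitrary numbers of modulus one, so the classes $\mu$ can be treated separately. In what follows $c$ and $C$ denote positive constants independent of $d$.

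We first describe $r_s$ in the variable $t=(2s+1-M)/M\in(-1,1)$. Let $I(t)$ be the Legendre transform of $\log\cosh\lambda$ if $K=2$, and of $\log\frac{1+2\cosh\lambda}3$ if $K=3$. The function
\[
Q(t)=I(t)-\frac\alpha2\log(1-t^2)
\]
is even, analytic and strictly convex on $(-1,1)$. Chernoff's bound $w_s\le K^de^{-dI((2s-M)/M)}$, the convexity of $I$, and the arithmetic-geometric mean inequality for the two Pochhammer symbols give
\begin{equation}
r_s\le C\sqrt d\,e^{-dQ(t)}\qquad\text{for all }s. \label{tail}
\end{equation}

Moreover, $r_s$ is interpolated in a fixed complex disc $|t|\le t_*$ by an analytic function $r(t)$, positive for real $t$, such that
\begin{equation}
c\le|r(t)e^{dQ(t)}|\le C. \label{env}
\end{equation}
Indeed, each factor of the Pochhammer symbols equals $\frac n2(1\pm t)(1+O(1/d))$. It thus suffices to interpolate $w_s$ by a real-analytic function whose modulus is comparable to $|K^dd^{-1/2}e^{-dI(t)}|$. For $K=2$ we use $d!/(\Gamma(s+1)\Gamma(d-s+1))$ and Stirling's formula, with $t_*=1/2$. For $K=3$ we use
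\[
\frac1{2\pi}\int_{-\pi}^\pi(1+2\cos\phi)^de^{-i(s-d)\phi}\,d\phi .
\]
The function $|1+2\cos\phi|$ attains its maximum only at $\phi=0$, and this maximum is nondegenerate. The saddle point method therefore gives the estimate uniformly in a small disc.

Next we need the usual bound for weighted polynomials \cite{ST}, whose derivation we recall. For $0<b<t_*$, let $\langle\cdot\rangle$ denote the mean over $u\in[-b,b]$ with density $1/(\pi\sqrt{b^2-u^2})$, and put
\[
Y(z)=\Big\langle\frac{Q'(z)-Q'(u)}{z-u}\Big\rangle,\qquad
\chi(z)=-\re\int_b^z\sqrt{\zeta^2-b^2}\;Y(\zeta)\,d\zeta .
\]
The root is cut along $[-b,b]$ and behaves like $\zeta$ at infinity. We choose $b$ and $\alpha$ so that
\begin{equation}
\langle uQ'(u)\rangle=1-\alpha,\qquad \max_{|t|\le b}\sqrt{b^2-t^2}\,Y(t)<\frac\pi8 . \label{choice}
\end{equation}

For $K=3$, take $b$ small and solve the first relation for $\alpha$. This gives $\alpha=\sqrt{1-b^2}\,(1-\langle uI'(u)\rangle)$, which is slightly below $1$. The second relation holds because its left side is $O(b)$.

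For $K=2$, we have $Q'(t)=\operatorname{artanh}t+\alpha t/(1-t^2)$, and hence
\[
\langle uQ'(u)\rangle=1-\sqrt{1-b^2}+\alpha\Big(\frac1{\sqrt{1-b^2}}-1\Big).
\]
The first relation holds with $\alpha=1-b^2$. For $b^2\le1/2$ we then have
\[
\sqrt{b^2-t^2}\,Y(t)=\arctan\sqrt{\frac{b^2-t^2}{\alpha}}+\frac{\sqrt{\alpha(b^2-t^2)}}{1-t^2}
\le\arcsin b+b\sqrt{1-b^2}\le2b .
\]
Since $26\pi^2>256$, both relations are satisfied by $b^2=1/26$ and $\alpha=25/26$.

The function $\chi$ vanishes on $[-b,b]$. As $Y>0$ on $(-1,1)$, it decreases strictly with $|t|$ on the rest of that interval. The identity
\[
Q'(z)-\sqrt{z^2-b^2}\,Y(z)=\sqrt{z^2-b^2}\,\Big\langle\frac{Q'(u)}{z-u}\Big\rangle
\]
and \eqref{choice} show that $\re Q+\chi$ extends harmonically to the complement of $[-b,b]$, and equals $(1-\alpha)\log|z|+O(1)$ at infinity. For $\deg p\le(1-\alpha)d$, the maximum principle yields
\begin{equation}
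|p(z)e^{-dQ(z)}|\le e^{d\chi(z)}\max_{[-b,b]}|p\,e^{-dQ}| . \label{BW}
\end{equation}

Let $f(t)=r(t)p(t)$, where $p$ is real of degree less than $d-a$, and put $\|f\|=\max_{[-b,b]}|f|$. By \eqref{choice}, there is a fixed rectangle containing $[-b,b]$ in its interior on which $|\nabla\chi|\le\eta<\pi/8$. In this rectangle, \eqref{env} and \eqref{BW} give
\begin{equation}
|f(t+iy)|\le C\|f\|\,e^{d\chi(t)+\eta d|y|}. \label{growth}
\end{equation}

The points of one class $\mu$ are $t_\nu=t_0+\nu\Delta$, with $\Delta=2K/M\le4/d$. We claim that
\begin{gather}
\sum_\nu i^\nu f(t_\nu)=O(e^{-cd})\|f\|,\qquad \sum_\nu(-1)^\nu f(t_\nu)^2=O(e^{-cd})\|f\|^2, \label{osc}\\
\sum_\nu f(t_\nu)^2\ge c\|f\|^2. \label{norm}
\end{gather}
Move the vertical sides of the rectangle inwards, by at most $\Delta$, so that they pass midway between points $t_\nu$. The points outside the rectangle contribute exponentially little, by \eqref{tail} and \eqref{BW}. For the points inside, the residue theorem gives
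\[
\sum_\nu e^{i\omega\nu}G(t_\nu)=\oint G(t_0+u\Delta)\,\frac{e^{i\omega u}\,du}{e^{2\pi iu}-1}.
\]
For $0<\omega\le\pi$, the kernel is $O(e^{-\omega d|y|/4})$ on the contour, where $y=\Delta\im u$. Take $(G,\omega)=(f,\pi/2)$ or $(f^2,\pi)$. By \eqref{growth}, the integrand is exponentially small on the horizontal sides because $\eta<\pi/8$, and on the vertical sides because $\chi(t)\le-c$ there. This proves \eqref{osc}.

For $(G,\omega)=(f^2,0)$, the same estimate applies once the constant $-1$ is split off from the kernel on the upper half of the contour. That constant contributes $\Delta^{-1}\int f^2\,dt$, the integral being over a real segment containing $[-b,b]$. Cauchy's estimate and \eqref{growth} give $|f'|\le Cd\|f\|$ on $[-b,b]$. Hence $\int f^2dt\ge c\|f\|^2/d$, and \eqref{norm} follows.

Thus the phases $i^\nu$ solve \eqref{cancel} up to an exponentially small error, which we now remove. Let $\mathcal V$ be the real space of the sequences $(f(t_\nu))_\nu$, with the Euclidean norm $|\cdot|$. Let $\mathcal P$ be the orthogonal projection on its complexification. We seek a real sequence $\varphi$ such that
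\[
\Psi(\varphi)=\mathcal P\big(i^\nu e^{i\varphi_\nu}\big)_\nu=0 .
\]
Write $\Psi(\varphi)=\Psi(0)+\Lambda\varphi+\Theta(\varphi)$, where $\Lambda\varphi=\mathcal P(i^{\nu+1}\varphi_\nu)_\nu$ and $|\Theta(\varphi)|\le|\varphi|^2/2$.

By \eqref{osc} and \eqref{norm}, $\Psi(0)\to0$ as $d\to\infty$. The same relations show that, for large $d$, the even and the odd indices each carry at least a third of the squared norm of any element of $\mathcal V$. Now the real part of $\Lambda\varphi$ involves only odd indices, and its imaginary part only even ones. The real-linear map $\Lambda$ is therefore onto the complexification of $\mathcal V$, with a right inverse $\Lambda^+$ of norm at most $\sqrt3$.

For large $d$, the continuous map $\varphi\mapsto-\Lambda^+(\Psi(0)+\Theta(\varphi))$ sends the ball $|\varphi|\le1/2$ into itself. Brouwer's theorem provides a fixed point, at which $\Psi(\varphi)=0$. Conditions \eqref{cancel} can hence be met exactly, and
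\[
n(K,d)\le(K-1)\,d\,\lceil\alpha d\rceil
\]
for large $d$. With the above values of $\alpha$, this is \eqref{main3}.

\section{Conclusions}

We have shown that the length $(K-1)d^2$ of the known permutation-invariant codes is not asymptotically optimal for any dimension $K$. The main construction regards the free ends of $K$ identical para-Krawtchouk chains as codewords, and adjusts a common hub so that the network has a prescribed integer spectrum. It gives length $(K+1)d^2/2$ to leading order. As $K$ grows, this is asymptotically the best possible for separated supports, by \eqref{sep}. Its ratio to the lower bound \eqref{main2}, which holds for all permutation-invariant codes, tends to $j^2/8<1.84$.

The exact constants remain unknown. For $K=2$, all limit points of $n(2,d)/d^2$ now lie between $0.5448$ and $25/26$, an interval that contains the value $3/4$ conjectured in \cite{Bond}. It would also be of interest to find a hub with explicit couplings, as this might lead to matrix analogs of the para-Krawtchouk polynomials.

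\end{document}
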